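# Consistent pairs of non-autonomous lattices of Ruijsenaars–Toda type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Shabat classified the consistent pairs of two-component lattices of Ruijsenaars–Toda type whose right-hand sides do not depend on the site $n$. We allow arbitrary dependence on $n$. Apart from linear pairs and pairs of Liouville type, every consistent pair is point equivalent to one of the six autonomous Hamiltonian pairs or to one further pair, which contains $n$ explicitly. In the Liouville case we find the associated hyperbolic systems and local first integrals of both lattices.

## 1 Introduction

We classify the commuting pairs of lattices

$$u_{n,x}=F_n(u_{n+1},u_n,v_n),\qquad v_{n,x}=G_n(u_n,v_n,v_{n-1}),\tag{1}$$

$$u_{n,y}=P_n(u_{n-1},u_n,v_n),\qquad v_{n,y}=Q_n(u_n,v_n,v_{n+1}),\tag{2}$$

where $n\in\mathbb Z$ and no relation is assumed between the functions at different $n$. We often omit $n$ and write $u_{\pm1},v_{\pm1}$ for the shifted variables. For every $n$ we require

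$$F_vF_{u_1}G_uG_{v_{-1}}P_vP_{u_{-1}}Q_uQ_{v_1}\not\equiv0.\tag{3}$$

All functions are complex analytic, and all statements are local near a generic point.

Elimination of $v$ turns (1) into a lattice of Ruijsenaars–Toda type [2]. Integrable autonomous lattices of these kinds were studied and classified in [3, 4, 5]. Adler and Shabat [1] found all autonomous pairs (1)–(3). Their answer consists of the linear pairs, six Hamiltonian pairs $(X_1,Y_1),\dots,(X_6,Y_6)$, and two reducible pairs $(X_7,Y_7)$, $(X_8,Y_8)$ which have local first integrals.

Dependence on $n$ was left open there. The lattices $X_1,\dots,X_6$ have integrable versions with a parameter at each site [6, 7]. It is observed in [1] that these versions lose the symmetry (2), whereas the two reducible pairs admit such parameters, and that this behaviour is not well understood. Integrability conditions for $n$-dependent scalar lattices were derived in [8], and periodic examples related to the present class appear in [9]. We know of no classification of the pairs (1), (2) beyond the autonomous one.

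The method is to regard a pair as a chain of Bäcklund transformations between hyperbolic systems, one system for each site (Section 2). Each transformation carries two metrics with Killing fields. This gives normal forms, which we then glue together (Section 3). Sections 4 and 5 treat the first integrals, the new pair and the Liouville case. The equations are collected in Section 7.

We call *admissible* the substitutions

$$\tilde u_n=\Phi_n(u_n,x,y),\qquad \tilde v_n=\Psi_n(v_n,x,y),\qquad \tilde x=\tilde x(x),\qquad \tilde y=\tilde y(y)\tag{4}$$

and the renamings

$$\iota:\ u\leftrightarrow v,\ \ n\to-n;\qquad\qquad \tau:\ u\leftrightarrow v,\ \ x\leftrightarrow y.$$

A *local first integral* of (1) or (2) is a nonconstant function of finitely many $u_n,v_n$, possibly containing $x,y$, which is annihilated by $D_x$ or $D_y$ respectively.

**Theorem 1.** *Let the lattices (1), (2) commute and satisfy (3). Then at least one of the following holds.*

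(i) *An admissible substitution brings the pair to one of the autonomous pairs $(X_1,Y_1),\dots,(X_6,Y_6)$ of List 7.1, or to the pair*

$$u_x=(u-u_1)(u-v),\qquad v_x=(v_{-1}-v)(u-v),\tag{$X_2$}$$

$$u_y=(n+\beta-1)\frac{u-u_{-1}}{v-u_{-1}}+1,\qquad v_y=(n+\beta)\frac{v_1-v}{v_1-u},\qquad\beta\notin\mathbb Z.\tag{$Y_2^*$}$$

(ii) *A point substitution makes both lattices linear.*

(iii) *The pair is of Liouville type: each lattice has a local first integral, and at every site an admissible substitution brings the hyperbolic system for $u_n,v_n$ to one of the systems $(L_1)$–$(L_4)$ of List 7.2 or to a linear system.*

*All pairs in (i) are consistent, and $(X_2,Y_2^*)$ is not equivalent to an autonomous pair.*

Thus the rigidity observed in [1] holds outside the linear and Liouville classes, with exactly one exception. Case (iii) contains arbitrary sequences and arbitrary functions. We describe it by its hyperbolic systems and by the normal forms of the transformations between them, not by a finite list of lattices.

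## 2 Necessary conditions

The *link* between the sites $n$ and $n+1$ consists of the functions

$$F=F_n,\qquad Q=Q_n,\qquad G=G_{n+1},\qquad P=P_{n+1}$$

of the variables $u=u_n$, $v=v_n$, $U=u_{n+1}$, $V=v_{n+1}$. The next statement is the $n$-dependent form of Propositions 1 and 2 of [1], and its proof follows theirs. The difference is that their constant $\varepsilon$ can now be removed.

**Proposition 1.** *For a consistent pair there exist nonzero functions $a_n(u_n,v_n)$, unique up to a common constant factor, nonzero functions $b(u,U)$, $c(v,V)$, $h(U,v)$, $r(u,V)$ on each link, and constants $\kappa,\lambda$, such that, with $a=a_n$ and $A=a_{n+1}$,*

$$\begin{aligned}F_U&=ah,&F_v&=bh,&G_v&=-Ah,&G_U&=-ch,\\ Q_V&=ar,&Q_u&=cr,&P_u&=-Ar,&P_V&=-br,\end{aligned}\tag{5}$$

$$(hP)_U+(hQ)_v=-\kappa h,\qquad (rF)_u+(rG)_V=-\lambda r.\tag{6}$$

*Proof.* Differentiate $D_yF_n=D_xP_n$ with respect to $u_{n+1}$ and $u_{n-1}$. We find that $\partial F_n/\partial u_{n+1}$ and $\partial P_n/\partial u_{n-1}$ have the same logarithmic derivative in $u_n$, which therefore depends on $u_n,v_n$ only. The identity $D_yG_n=D_xQ_n$ is treated in the same way. Hence

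$$F_U=ah,\qquad P_u=-A\hat r(u,V),\qquad Q_V=\tilde ar,\qquad G_v=-\tilde A\hat h(U,v)$$

with some $\tilde a=\tilde a_n(u,v)$, $\tilde A=\tilde a_{n+1}(U,V)$. Differentiation with respect to the other outermost variables gives

$$F_UP_V+F_vQ_V=0,\qquad P_uF_v+P_VG_v=0,\qquad Q_uF_U+Q_VG_U=0.$$

The first two equations imply $F_UP_u=Q_VG_v$, that is, $(a/\tilde a)(A/\tilde A)=(\hat h/h)(r/\hat r)$. So $a/\tilde a$ is a function of $u$ times a function of $v$. Moving these factors into $h,r,\hat h,\hat r$, we get $\tilde a_n=a_n$. Then $\hat h/h=\hat r/r$ is a constant $\varepsilon_n$, and the scaling $a_n\to k_na_n$ with $k_{n+1}=\varepsilon_nk_n$ makes it $1$. Only a common factor remains free.

The first equation now reads $F_v/h=-P_V/r$, and the common value can depend only on $u,U$. The third equation defines $c$ in the same way. This proves (5).

Next, differentiate $D_yF_n=D_xP_n$ in $U$ and $D_yG_{n+1}=D_xQ_{n+1}$ in $v$:

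$$D_y\log(ah)=\partial_uP_n-P_U,\qquad D_y\log(Ah)=\partial_VQ_{n+1}-Q_v.$$

Thus $\kappa_n=D_y\log a_n-\partial_{u_n}P_n-\partial_{v_n}Q_n$ satisfies $\kappa_n=\kappa_{n+1}=-(D_y\log h+P_U+Q_v)$. Since $\kappa_n$ involves only the sites $n,n\pm1$, it is a constant. The second equation (6) follows by $\tau$. ∎

For a link satisfying (5), (6), put

$$\varphi=a\Big(\frac Fa\Big)_u,\quad \psi=a\Big(\frac Qa\Big)_v,\quad f=hP+\Big(\frac{FQ}a\Big)_v+\kappa\frac Fa,\quad g=rG+\Big(\frac{FQ}a\Big)_u+\lambda\frac Qa.\tag{7}$$

By (5) and (6), the derivatives of these functions in $U$ and $V$ vanish. Under point changes, $\varphi,\psi$ are scalars and $g\,du+f\,dv$ is a 1-form. Substituting $F_u=a_uF/a+\varphi$ and $F_UP+F_vQ=af-(\psi+\kappa)F$ into $D_yF$, and treating $D_xQ$ likewise, we obtain

$$\begin{aligned}u_{xy}&=\frac{a_u}au_xu_y-(\psi+\kappa)u_x+\varphi u_y+af,\\ v_{xy}&=\frac{a_v}av_xv_y+\psi v_x-(\varphi+\lambda)v_y+ag.\end{aligned}\tag{8}$$

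The renamings act as follows:

$$\iota:\quad F\leftrightarrow G,\ \ P\leftrightarrow Q,\ \ (h,r)\to(-h,-r),\ \ (\varphi,\psi)\to(-\varphi-\lambda,-\psi-\kappa),\ \ f\leftrightarrow g;$$

$$\tau:\quad F\leftrightarrow Q,\ \ G\leftrightarrow P,\ \ h\leftrightarrow r,\ \ \varphi\leftrightarrow\psi,\ \ \kappa\leftrightarrow\lambda,\ \ f\leftrightarrow g.$$

Hence a link also defines a system (8) at its right end. We mark the coefficients of that system by a subscript $+$:

$$\varphi_++\lambda=-A\Big(\frac GA\Big)_V,\qquad \psi_++\kappa=-A\Big(\frac PA\Big)_U,\qquad f_+=-rF+\Big(\frac{GP}A\Big)_V+\lambda\frac PA.\tag{9}$$

By (3), the quantities $u,v,u_x,v_x,u_y,v_y$ at one site are independent. This gives the following criterion.

**Proposition 2.** *A pair is consistent if and only if all its links satisfy (5), (6) and, at every site, the left and the right link give the same $\varphi,\psi,f,g$.*

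**Remark.** If $\kappa=\lambda=0$, both lattices are Hamiltonian for the bracket $\{u_n,v_n\}=a_n$. Indeed, choose $K_n(U,v)$ with $K_{n,Uv}=h_n$. The functions $F_n/a_n-\partial_{v_n}K_n$ and $G_n/a_n+\partial_{u_n}K_{n-1}$ depend on $u_n,v_n$ only, and the matching of $\varphi$ says that they are $\partial_{v_n}L_n$ and $-\partial_{u_n}L_n$ for some $L_n$. The Hamiltonian is $\sum(K_n+L_n)$, and (2) is similar. This covers $(X_7,Y_7)$ and $(X_8,Y_8)$, for which $a_n$ contains the factor $\varepsilon^n$.

## 3 Proof of the classification theorem

We fix a site. A superscript $-$ marks the data of its left link, and $\langle\dots\rangle$ denotes the linear span.

### 3.1 Normal forms of a link

Equality of the mixed derivatives in (5) says that $a\partial_v-b\partial_U$ for fixed $u$, and $A\partial_U-c\partial_v$ for fixed $V$, are Killing fields of the metric $h\,dU\,dv$. By (6), $Q\partial_v+P\partial_U$ is a homothety of this metric for fixed $u,V$.

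We use two classical facts. A two-dimensional metric of nonconstant curvature has at most one Killing field, up to a constant factor. A metric $h\,dU\,dv$ of constant curvature is brought to $h=\alpha/(v-U)^2$ or $h=1$ by separate changes of $U$ and $v$. So $h$ has one of three types.

**Type S:** $h=\alpha/(v-U)^2$. Every homothety is a Killing field $\xi(v)\partial_v+\xi(U)\partial_U$ with quadratic $\xi$. Thus $\kappa=0$, the functions $a,Q$ are quadratic in $v$, and

$$F=\alpha\Big(\frac a{v-U}-\frac{a_v}2\Big)+F^0(u),\qquad P=Q|_{v=U}.$$

**Type E:** $h=1$. The homotheties are affine, so $a,Q,F$ are affine in $v$, and $F=aU+F^0(u,v)$.

**Type N:** nonconstant curvature. All the Killing fields above are proportional, so in suitable coordinates $a=A=1$ and $b=c=-1$. Then $h=K'(U-v)$, $r=-M'(u-V)$ and

$$F=K(U-v)+F^0(u),\qquad Q=M(u-V)+\eta(v),\qquad P=M(u-V)+\tilde\eta(U).$$

A homothety normalizes $\partial_v+\partial_U$, so $\eta'=\tilde\eta'=\rm const$. In particular, $\psi$ and $\psi_+$ are constant.

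The types of $r$ and the function $Q^0$ are defined by $\tau$. For example, for $r$ of type S,

$$r=\frac\beta{(u-V)^2},\qquad Q=\beta\Big(\frac a{u-V}-\frac{a_u}2\Big)+Q^0(v),\qquad G=F|_{u=V}.$$

We put $\alpha=0$ unless $h$ is of type S, and $\beta=0$ unless $r$ is of type S. The type of a link is the pair of types of $(h,r)$. We also use the scalar

$$R=\frac{aa_{uv}-a_ua_v}{2a}.$$

**Proposition 3.** *For every link,*

$$\varphi=a(F^0/a)_u-\alpha R,\qquad \psi=a(Q^0/a)_v-\beta R,\tag{10}$$

$$f=W_v+\kappa\frac{F^0}a,\qquad g=W_u+\lambda\frac{Q^0}a,\qquad W=\frac{F^0Q^0}a+\frac{\beta\varphi+\alpha\psi+\alpha\beta R}2+s(u,v).\tag{11}$$

*In the normal coordinates of $h$, we have $s_v=0$ for type S, $s_{vv}=0$ for type E, and $s_v=\rm const$ for type N. The dependence of $s$ on $u$ is governed by $r$ in the same way.*

*Proof.* Formulae (10) are immediate. From (5) and (7) we get $f_u-g_v=(\kappa\varphi-\lambda\psi)/a$. Since $\kappa\alpha=\lambda\beta=0$, a function $s$ satisfying (11) exists.

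For type S, the polynomial $Q$ is quadratic in $v$, so $hP+(\alpha Q/(v-U))_v=\alpha Q_{vv}/2$. This gives $f=\alpha\psi_v/2+F^0\psi/a$. The same expression is obtained for $(W-s)_v$, because $(\varphi+\alpha R)_v=-2RF^0/a$.

For type E, the function $\hat P=P+(Q_v+\kappa)U$ depends on $u,V$ only, and

$$s_v=\hat P+\big(F^0(Q-Q^0)/a-\beta\varphi/2\big)_v.$$

For each type of $r$, the bracket equals $F^0$ times a function of $u,V$, minus $\beta F^0_u/2$. So it is affine in $v$.

For type N, $f=h(\tilde\eta-\eta)+(\psi+\kappa)F$. Hence $s_v=f-(\psi+\kappa)F^0$ is a function of $U-v$ which does not depend on $U$. ∎

For a link of type (E,S), equations (5), (6) and the above expression for $s_v$ give, with a constant $p_0$,

$$A=-b|_{u=V},\qquad P=-\beta\Big(\frac b{u-V}-\frac{b_u}2\Big)-(Q^0_v+\kappa)U+p_0,\qquad s=p_0v.\tag{12}$$

Additive constants in $W$ and $s$ are ignored.

A site is called *flat* if $a$ is a function of $u$ times a function of $v$, and *curved* otherwise. At a flat site we use *canonical coordinates*, in which $a=1$. Then $\partial_v$ is the $v$-component of a Killing field of $h$, and its position in the Killing algebra refines the types. In the table, $\delta\ne0$, and $z=v$ for $h,r^-$, while $z=u$ for $r,h^-$.

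| type | $\Pi$ | $\Lambda$ |
|---|---|---|
| $S_\delta$ | $\langle1,e^{\delta z},e^{-\delta z}\rangle$ | $\langle1\rangle$ |
| $S_0$ | $\langle1,z,z^2\rangle$ | $\langle1\rangle$ |
| $E_\delta$ | $\langle1,e^{-\delta z}\rangle$ | $\langle1,e^{\delta z}\rangle$ |
| $E_0$ | $\langle1,z\rangle$ | $\langle1,z\rangle$ |
| $N$ | $\langle1,z\rangle$ | $\langle1\rangle$ |

The space $\Pi$ contains the $z$-components of all homotheties. For type E, the space $\Lambda$ consists of the affine functions of the normal coordinate. Therefore

$$F^0\in\Pi_r\otimes\Lambda_h,\qquad Q^0\in\Lambda_r\otimes\Pi_h,\qquad \varphi=F^0_u,\qquad \psi=Q^0_v.\tag{13}$$

Also $s\in\Lambda_r\otimes\Lambda_h$, up to a term linear in $v$ if $h\in N$, or linear in $u$ if $r\in N$. The left link gives, by $\iota$,

$$\begin{gathered}G^0\in\Lambda_{h^-}\otimes\Pi_{r^-},\qquad P^0\in\Pi_{h^-}\otimes\Lambda_{r^-},\qquad \varphi+\lambda=-G^0_v,\qquad \psi+\kappa=-P^0_u,\\ f=W^-_v+\lambda P^0,\qquad g=W^-_u+\kappa G^0,\qquad W^-=G^0P^0+\tfrac12(\beta^-\varphi+\alpha^-\psi)+s^-.\end{gathered}\tag{14}$$

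Nondegeneracy requires $F^0_v\ne0$ if $h\in E_0$, and $P^0_v\ne0$ if $r^-\in E_0$. Finally, if $h\in E_0$, then by (11) the coefficient of $v$ in $f$ is $F^0_v(2\psi+\kappa)$.

### 3.2 Flat sites with nonconstant $\varphi$

Let $\varphi$ be nonconstant, so that $r,r^-\notin N$. As a function of $u$, $\varphi$ lies both in $\Lambda_{h^-}$ and in the space of derivatives of $\Pi_r$. If $\varphi_u\ne0$, there are two possibilities:

- $\varphi$ is affine in $u$, with $h^-\in E_0$ and $r\in S_0$;
- $\varphi$ is proportional to $e^{\gamma u}$, with $h^-\in E_\gamma$ and $r\in S_\gamma$ or $E_{-\gamma}$.

The same holds for $\varphi+\lambda$ as a function of $v$, with $h,r^-$ in place of $h^-,r$. If $\varphi$ does not depend on $v$, then $r^-\in S_0$ or $E_0$.

Up to $\iota$, affine changes of $u,v$ and the common factor of the $a_n$, this leaves

$$\text{(a) } me^{u-v},\quad \text{(b) } mve^u,\quad \text{(c) } me^u,\quad \text{(d) } 2uv+m_0,\quad \text{(e) } m_1u+m_2v,\quad \text{(f) } mu,$$

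with $m,m_1,m_2\neq0$. Here $\lambda=0$, except possibly in case (c). Note that no function in this list contains both $e^{\delta v}$ and $e^{-\delta v}$.

**Proposition 4.** *Case (e) is impossible, and always $\lambda=0$. In case (d), $\psi$ is constant and the pair is equivalent to $(X_6,Y_6)$. In case (a), $\psi=m'e^{v-u}$, and if $m'\ne0$ the pair is equivalent to $(X_5,Y_5)$. In all other cases $\psi=-\kappa$, and either*

$$\varphi=e^u\chi(v),\qquad f=e^u\chi'(v)(w-\kappa v),\qquad g=\varphi\,(w-\kappa v),\tag{15}$$

*where $\chi=m$, $mv$ or $me^{-v}$ (with $\kappa=0$ for the last one), or*

$$\varphi=mu,\qquad f=0,\qquad g=mu(d-\kappa v)+w,\qquad w\ne0.\tag{16}$$

*These systems are brought to $(L_2)$ and $(L_4)$ respectively.*

*Proof.* Below, $c_i,d_i,m'$ are constants.

**(a)** Put $\omega=e^{u-v}$. By (13) and (14), $\psi\in e^v\langle1,e^{-u}\rangle$ and $\psi+\kappa\in e^{-u}\langle1,e^v\rangle$. Hence $\kappa=0$ and $\psi=m'/\omega$, so that

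$$F^0=m\omega+c_1+c_2e^{-v},\qquad Q^0=m'/\omega+d_1+d_2e^{-u}.$$

Modulo $\langle1,\omega,1/\omega\rangle$, the right link gives $W\in\langle e^{-u},e^{-v},e^{-u-v}\rangle$ and the left link gives $W\in\langle e^u,e^v,e^{u+v}\rangle$. So $W=w_1\omega+w_2/\omega$ with $w_2=m'c_1$. For $m'=0$ this is (15).

For $m'\ne0$ the link is of type (E,E). Shifts of $U,V$ remove $c_2,d_2$, and then $s=0$. We find $G,P$ from (7). After the change $U\to e^U$, $V\to e^V$ the link is

$$\begin{aligned}F&=e^{U-v}+me^{u-v}+c_1,& G&=e^{U-v}+m'e^{U-V}+c_1,\\ Q&=e^{V-u}+m'e^{v-u}+d_1,& P&=e^{V-u}+me^{V-U}+d_1.\end{aligned}$$

The next site is of the same kind, with $m$ and $m'$ interchanged, and by $\iota$ so is the previous one. Matching $W=md_1\omega+m'c_1/\omega$ shows that $c_1,d_1$ do not depend on $n$.

Subtract $c_1x+d_1y$ from all variables. Then substitute $u_n\to u_n+\sigma_n$, $v_n\to v_n+\sigma_{n+1}$ with $e^{\sigma_{n+1}-\sigma_n}=m_n$, where $m_n$ is the value of $m$ at the site $n$. After scaling $y$ we obtain $(X_5,Y_5)$.

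**(b)** Here $h\in E_0$, $h^-\in E_1$, $r^-\in S_0$. Hence $\psi+\kappa=m'e^{-u}$ and

$$\begin{aligned}F^0&=mve^u+c_1+c_2v,& Q^0&=\psi v+d_1+d_2e^{-u},\\ G^0&=-\tfrac m2v^2e^u+c_3+c_4e^u,& P^0&=m'e^{-u}+d_3.\end{aligned}$$

The left link gives $f=-\varphi P^0+mwe^u$ with $w=\beta^-/2$. Comparing the coefficients of $v$ in $f$, we get

$$(me^u+c_2)(2m'e^{-u}-\kappa)=-mm'-md_3e^u.$$

So $m'c_2=0$ and $3mm'=\kappa c_2$, whence $m'=0$; also $d_3=\kappa$. The left link now gives $g\in\varphi(w-\kappa v)+\langle1,e^u\rangle$. The right link gives $g\in\langle ve^u,v^2e^u,e^{-u},ve^{-u}\rangle$. This proves (15).

**(c)** Here $h^-\in E_1$ and

$$G^0=-(me^u+\lambda)v+c_3+c_4e^u,\qquad P^0=e^{-u}(m'+d_5v)+d_3+d_4v,$$

with $d_4=d_5=0$ if $r^-\in S_0$. The function $F^0-me^u$ depends on $v$ only, and $\psi+\kappa=e^{-u}(m'+d_5v)$. Therefore the right link gives an $f$ with no terms containing $e^u$. In the left expression the coefficient of $v$ is $-(2me^u+\lambda)(d_4+d_5e^{-u})$, so $d_4=0$.

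If $d_5\ne0$, then $h\in S_0$ and the right coefficient of $v$ is $d_5(m+c_1e^{-u})$. The constant terms give $md_5=-2md_5$, which is impossible. Thus $P^0_v=0$, so $r^-\in S_0$ and $\lambda=0$. Then $f=-mm'-md_3e^u$, and $d_3=0$.

Suppose $m'\ne0$. Then $h\in E_0$ or $S_0$. In the first case $f$ contains $v$ with the nonzero coefficient $F^0_v(2\psi+\kappa)$. In the second case $f=m'(m+c_1e^{-u})$. Both contradict $f=-mm'$.

So $m'=0$ and $f=0$. The left link gives $g\in-\kappa v\varphi+\langle1,e^u\rangle$, while the right expression for $g$ has no constant term. This proves (15).

**(d)** Both links are of type $(E_0,S_0)$, so $\psi$ is constant. Up to a shift of $U$,

$$\begin{aligned}F^0&=u^2v+m_0u+c_2v,& Q^0&=\psi v+d_1,\\ G^0&=-uv^2-m_0v+c_3+c_4u,& P^0&=d_3-(\psi+\kappa)u.\end{aligned}$$

The two expressions for $f$ give

$$(u^2+c_2)\big((2\psi+\kappa)v+d_1\big)+m_0(\psi+\kappa)u+\beta u+p_0=(2uv+m_0)\big((\psi+\kappa)u-d_3\big)+\beta^-u.$$

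Hence $\kappa=d_1=d_3=p_0=0$ and $\beta=\beta^-$.

By (12), $A=-(V^2+c_2)$, and the coefficient of $U$ in $\varphi_+$ is $2V/(V^2+c_2)$. If $c_2\ne0$, this is a sine of the canonical coordinate, which is not in the list (a)–(f). So $c_2=0$. After $V\to1/V$ we have $A=1$ and

$$\begin{aligned}F&=U+u^2v+m_0u,& G&=-v-UV^2-m_0V,\\ Q&=\frac{\beta V}{uV-1}+\psi v,& P&=-\frac{\beta u}{uV-1}-\psi U.\end{aligned}$$

Thus all sites are of this kind, with the same $m_0,\psi,\beta$. The scaling $u\to e^{m_0x-\psi y}u$, $v\to e^{\psi y-m_0x}v$ and a scaling of $y$ give $(X_6,Y_6)$.

**(e)** The right link is of type $(E_0,S_0)$, with $F^0=m_1u^2/2+m_2uv+c_1+c_2v$. Put $t=V+c_2/m_2$. Then $A=-m_2t$ and $\varphi_+=(U+{\rm const})/t-m_1t/2$. Since $t$ is an exponential of the canonical coordinate, $\varphi_+$ is not in the list.

**(f)** Here $r\in S_0$ and $h^-\in E_0$. So $\psi+\kappa=m'+d_5v$ and

$$G^0=-muv+c_3+c_4u,\qquad P^0=-(\psi+\kappa)u+d_3+d_4v.$$

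The right link gives $f=mu^2(\psi+\kappa)/2$ plus a function of $v$. The left coefficient of $u^2$ in $f$ is $m(\psi+\kappa)+d_5(mv-c_4)$. Hence $d_5=0$, and then $m'=0$.

The coefficient of $uv$ gives $d_4=0$, so $r^-\in S_0$ and $f=-md_3u$. Therefore $f=0$. The right link gives $g$ as in (16), with $w=\beta m/2$.

It remains to simplify the systems. If $\kappa\neq0$ in (15), substitute $\tilde v=e^{\kappa y}v$ and $d\tilde y=e^{\kappa y}dy$, together with $\tilde u=u-\kappa y$ when $\chi=mv$. This gives $(L_2)$. In (16), substitute $\tilde v=e^{\kappa y}v-d\int e^{\kappa y}dy$, $d\tilde y=we^{\kappa y}dy$ and $\tilde u=mu$. This gives $(L_4)$. ∎

The case of nonconstant $\psi$ follows by a renaming.

### 3.3 Curved sites

At a curved site the fields $a(u,\cdot)\partial_v$ span a space $\mathfrak a_v$ of dimension at least 2. The space $\mathfrak a_u$ is defined similarly and has the same dimension. So $h,r,h^-,r^-$ are all of type S or E.

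The normal coordinates of $v$ for $h$ and for $r^-$ differ by a Möbius map. Indeed, let $\Sigma$ be the Schwarzian derivative of the change. A field $\xi\partial_v$ that is quadratic in both coordinates satisfies $\Sigma\xi^2=\rm const$, and two independent such fields force $\Sigma=0$. The same holds for $u$.

Thus $a$ is a biquadratic polynomial. A two-dimensional $\mathfrak a_v$ is Möbius equivalent to $\langle1,v\rangle$ or $\langle1,v^2\rangle$. Type E for $h$ or $r^-$ is possible only in the first case, and then $v$ is a normal coordinate.

Put

$$F^*=F^0-\tfrac\alpha2a_v,\qquad G^*=G^0+\tfrac{\alpha^-}2a_u,\qquad P^*=P^0+\tfrac{\beta^-}2a_v,\qquad Q^*=Q^0-\tfrac\beta2a_u.$$

The functions $F^*,P^*$ are quadratic in $u$ and affine in $v$; for $G^*,Q^*$ it is the other way round. With $[p,q]_z=p_zq-pq_z$, the matching of $\varphi$ and $\psi$ reads

$$[F^*,a]_u+[G^*,a]_v+\lambda a=0,\qquad [P^*,a]_u+[Q^*,a]_v+\kappa a=0.\tag{17}$$

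We write $\equiv$ for equality modulo constant multiples of $a$.

Suppose $a=k(u)v+l(u)$, $\kappa=\lambda=0$ and

$$\varphi=2\mu R,\qquad \psi=-2\nu R,\qquad W=2\mu\nu R.\tag{18}$$

Then (8) becomes $(L_1)$ in the coordinate $\int du/k$, with $\rho=l/k$.

**Lemma.** *Let $a=k(u)v+l(u)$ at a curved site, let the right link be of type (E,S), and let $F^0=\mu k$. Then $s=0$ and the next site is flat.*

*Proof.* By (12) and (9),

$$A=-k(V)U,\qquad \varphi_+=-U\,k(V)\,(l/k)'(V),\qquad \psi_++\kappa=p_0/U.$$

Here $U$ is an exponential of the canonical coordinate. By Proposition 4, $\psi_++\kappa$ either vanishes or depends on $V$. Hence $p_0=0$. ∎

**Proposition 5.** *If a site is curved, then either the pair is equivalent to $(X_j,Y_j)$ with $j\le4$ or to $(X_2,Y_2^*)$, or the system at this site is brought to $(L_1)$.*

*Proof.* There are three cases.

**1) Neither $\mathfrak a_u$ nor $\mathfrak a_v$ is equivalent to $\langle1,z\rangle$.** Both links are of type (S,S), and $A(U,V)=a(V,U)$. So all sites are of this kind, and we may use normal coordinates on all links at once. Write $\xi_n$ for $F^0$ on the link from $n$ to $n+1$. The first equation (17) becomes

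$$(\alpha_n-\alpha_{n-1})\,aR=[\xi_n,a]_u+[\xi_{n-1},a]_v.$$

We claim that $\alpha_n=\alpha_{n-1}$.

In dimension 2 we may take $a=a_{22}u^2v^2+a_{20}u^2+a_{02}v^2+a_{00}$. Then $aR=2(a_{22}a_{00}-a_{20}a_{02})uv\ne0$, while the right side contains no monomial $uv$.

In dimension 3, write $a$ as an invertible matrix in an orthonormal basis of $sl_2$, the algebra of quadratic vector fields. Then $aR$ is a nonzero multiple of the cofactor matrix, so its invariant scalar product with $a$ is a nonzero multiple of $\det a$. The right side is orthogonal to $a$ by invariance. This proves the claim, and $\beta_n$ is constant for the same reason.

Comparing the equations at the sites $n$ and $n+1$ now gives $[\xi_{n+1}-\xi_{n-1},a]_v=0$, so $\xi_{n+1}=\xi_{n-1}$.

We may apply a Möbius map simultaneously to $\dots,u_0,v_1,u_2,\dots$, and this can make $a$ symmetric. In dimension 2 a scaling or an inversion suffices. In dimension 3 we use the fact that an invertible complex matrix is the product of an orthogonal and a symmetric one [10, Ch. XI].

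After scaling $x$ and $y$, the flows are $X_1+Z$ and $Y_1+Z'$. Here $Z,Z'$ are Möbius fields preserving all $a_n$, so they commute with $X_1$ and $Y_1$. The flows $X_1,Y_1$ commute by Propositions 2 and 3, since both links give $\varphi=\psi=2W=-R$. Hence $[Z,Z']=0$, and the substitution $\exp(-xZ-yZ')$ removes $Z,Z'$.

**2) Exactly one of the spaces is equivalent to $\langle1,z\rangle$.** Up to $\iota$, we have $a=k(u)v+l(u)$ with $\langle k,l\rangle=\langle1,u^2\rangle$. Then $r,h^-$ are of type S, and $\kappa=\lambda=0$. Write $F^*=b_0(u)v+\xi(u)$ and $G^0=g_2v^2+g_1v+g_0$. The first equation (17) splits into

$$[b_0,k]+g_2k=0,\qquad [b_0,l]+[\xi,k]+2g_2l=0,\qquad [\xi,l]+g_1l-g_0k+\tfrac{\alpha^-}2[k,l]=0.$$

Consider the parts that are odd in $u$. They show that the even part of $b_0$ is a multiple of $k$, which we remove by subtracting a multiple of $a$ from $F^*$. The even part of $\xi$ is then $-\alpha^-k/2$.

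Let $b_1u$ and $\xi_1u$ be the odd parts of $b_0$ and $\xi$. The operator $J=[u,\cdot\,]$ on $\langle k,l\rangle$ is traceless and invertible, and

$$b_1Jk=-g_2k,\qquad b_1Jl=-2g_2l-\xi_1Jk,\qquad \xi_1Jl=g_0k-g_1l.$$

If $b_1\ne0$, then $J$ has the eigenvalues $-g_2/b_1$ and $-2g_2/b_1$, which is impossible. So $b_1=g_2=\xi_1=g_1=g_0=0$.

Thus $F^*\equiv\mu k$ with $\mu=-\alpha^-/2$, and $G^0=0$. In the same way $P^*\equiv\nu k$ with $\nu=\beta/2$, and $Q^0=0$. We have $s=0$, by Proposition 3 if $h$ is of type S and by the Lemma if it is of type E. Now (10), (11) give (18).

**3) Both spaces are equivalent to $\langle1,z\rangle$.** We may take $a=u+v$ or $a=uv+1$. Comparing the monomials in (17) gives

$$\begin{aligned}F^*&\equiv\mu a_v+\theta ua-\lambda u,& G^*&\equiv-\mu a_u-\theta va-\lambda v,\\ P^*&\equiv\nu a_v+\theta'ua-\kappa u,& Q^*&\equiv-\nu a_u-\theta'va-\kappa v,\end{aligned}\tag{19}$$

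where $\kappa=\lambda=0$ if $a=uv+1$.

**3.1)** Let $\theta\ne0$; the case $\theta'\ne0$ is its image under $\tau$. The form of $F^*$ forces the right link to be of type (E,S). Hence $\lambda=\theta'=0$, and (12) applies.

For $a=u+v$ we have $A=-(U+\theta V)$. After $U\to-\theta U$, $V\to-V$ we get $A=U+V$ and

$$F=\theta a(u-U)+\mu,\qquad G=\theta A(v-V)-\mu,\qquad P=-\frac{\beta A}{u+V}+\nu_+,$$

where $\nu_+=\beta/2-p_0/\theta$. Comparison of $P$ with (19) at the next site gives $\kappa=0$, so that $Q=\beta a/(u+V)-\nu$. Thus all sites are of this kind, with common $\theta,\mu$. Formula (11) and its image under $\iota$ give

$$W=-\frac{\mu\nu_n}a+\theta(\beta_n-\nu_n)u+\theta(\beta_n-\nu_{n+1})v,$$

$$W^-=-\frac{\mu\nu_n}a+\theta(\beta_{n-1}-\nu_{n-1})u+\theta(\beta_{n-1}-\nu_n)v.$$

The pair is therefore consistent exactly when

$$\beta_n-\beta_{n-1}=\nu_n-\nu_{n-1}=\nu_{n+1}-\nu_n.$$

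So $\beta_n$ is an arithmetic progression and $\nu_n-\beta_n$ is constant. Opposite shifts of $u$ and $v$, linear in $x,y$, make $\mu=0$ and $\nu_n=\beta_n$. After $v\to-v$ and scalings of $x,y$ we obtain $(X_2,Y_2)$ if $\beta_n$ is constant, and $(X_2,Y_2^*)$ otherwise.

For $a=uv+1$ we have $A=-V(U+\theta V)$. After $U\to\theta U$, $V\to1/V$ we get $A=UV+1$ and

$$\begin{aligned}F&=\theta a(u+U)+\mu u,& G&=-\theta A(v+V)-\mu V,\\ Q&=\frac{\beta aV}{uV-1}-\nu v,& P&=-\frac{\beta Au}{uV-1}+\nu U+\frac{p_0}\theta.\end{aligned}$$

By (19) at the next site, $p_0=0$, and $\theta,\mu,\nu$ are the same at all sites. Here $W=\mu\nu/a+\theta(\beta-\nu)uv$, and $W^-$ is the same expression with $\beta^-$. So $\beta$ is constant. Opposite exponential scalings of $u$ and $v$ make $\mu=0$ and $\nu=\beta$, which gives $(X_3,Y_3)$.

**3.2)** Let $\theta=\theta'=0$, and let the right link be of type (E,E).

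If $a=u+v$, then $b=U$, $c=V$ and $A$ is constant. We find $\varphi_++\lambda=U$ and $\psi_++\kappa=V$, contrary to Proposition 4.

If $a=uv+1$, then $F=aU+\mu u$ and $Q=aV-\nu v$. Equations (5)–(7) give

$$A=UV+\zeta,\qquad G=-Av-\mu V+p',\qquad P=-Au+\nu U+p,\qquad W=\frac{\mu\nu}a-\zeta uv+pv+p'u$$

with constants $\zeta,p,p'$. We claim that $p=p'=0$. For $\zeta\ne0$ this follows from (19) at the next site.

For $\zeta=0$ the next site is flat, with

$$\varphi_+=\frac{p'}V,\qquad f_+=-U-\frac{p'(\nu U+p)}{UV^2}.$$

If $p'\ne0$, this site is the $\iota$-image of (15) with constant $\chi$ and $\kappa=0$. There $f$ does not depend on the first variable, a contradiction. By $\tau$, also $p=0$. So for $\zeta=0$ we have (18).

If $\zeta\ne0$, then $W$ contains the term $uv$, which only a link of type (E,E) can produce. The same is then true at both neighbouring sites. Hence all links are of this type, and we can normalize $h_n=r_n=1$, $a_n=u_nv_n+\zeta_n$. After $\mu,\nu$ are removed by a scaling,

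$$u_x=a_nu_1,\qquad v_x=-a_nv_{-1},\qquad u_y=-a_nu_{-1},\qquad v_y=a_nv_1.\tag{20}$$

Here $W=-\zeta_{n+1}uv$ and $W^-=-\zeta_{n-1}uv$, so $\zeta_{n+1}=\zeta_{n-1}$. The change $u_n\to k_nu_n$, $v_n\to\zeta_nv_n/k_n$ with $k_{n+1}=k_n/\zeta_n$, followed by a scaling of $y$, gives $(X_4,Y_4)$.

**3.3)** Let $\theta=\theta'=0$, and let the right link not be of type (E,E). Then $s=0$, by Proposition 3 or by the Lemma and its $\tau$-image. If $\kappa=\lambda=0$, substitution of (19) into (10), (11) gives (18).

Otherwise, up to $\tau$, we have $\kappa\ne0$ and $a=u+v$. By 3.2 and its $\iota$-image, both links are of type (E,S), so $\lambda=0$. The right link gives $f=g=\mu(\nu+\kappa v)/a^2$, and the left link gives $f=g=\mu(\nu-\kappa u)/a^2$. Hence $\mu=0$. Opposite constant shifts of $u,v$ remove $\nu$. Then $\tilde u=e^{\kappa y}u$, $\tilde v=e^{\kappa y}v$ gives $(L_1)$ with $\rho=u$ and $\mu=\nu=0$. ∎

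### 3.4 Flat sites with constant $\varphi$ and $\psi$

**Proposition 6.** *At such a site the system is linear or is brought to $(L_3)$.*

*Proof.* By (11) and (13), $f$ and $g$ are affine up to terms containing exponentials from $\Lambda_h,\Lambda_r$. Suppose such terms occur. Since $f_u-g_v$ is constant, we may assume, up to $\tau$ and scaling, that $t=e^v$ occurs in $f$. Then $h,r^-\in E_1$, so $\psi=0$ and $\varphi+\lambda=0$.

Write $F=tU+\varphi u+c_1$ and $Q=M(u,V)$. Equations (5)–(7) give

$$P=p(u)-(M+\kappa)U,\qquad A=\frac{UM_u-p'}{M_V},\qquad G=G^0(V)-At,\qquad f=tp+\kappa(\varphi u+c_1),$$

where $0\ne p\in\Lambda_r$. We shall use the $\iota\tau$-image of (15). In it $\kappa=\varphi=0$, $\psi=-e^u\chi(v)$ and $f=e^u\chi'(v)(w-\lambda v)$.

*Let $p$ be constant.* Then $A=c(V)U$ and $\psi_++\kappa=p/U$. So the next site is this image with constant $\chi$, and $\kappa=\varphi_+=f_+=0$. Formulae (7), (9) give $g=r(G+cF)=-cf_+=0$. The system is

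$$u_{xy}=\varphi u_y+pe^v,\qquad v_{xy}=0.$$

The substitution $\tilde u=e^{-\varphi x}u$, $d\tilde x=e^{-\varphi x}dx$, followed by $\iota$, gives $(L_3)$.

*Let $p$ be nonconstant and $r\in E_0$.* After shifts of $u$ and $V$ we have $p=p_1u$, $M=V+d_2u$ with $d_2\neq0$, and $A=d_2U-p_1$. By (6), $G^0$ is constant. We find

$$\varphi_+=-\lambda,\qquad \psi_++\kappa=-\frac{p_1(V+\kappa)}A,$$

$$g=p_1t+G^0+c_1d_2,\qquad f_+=-\frac{G^0+c_1d_2}{d_2}-\frac{p_1G^0}{d_2A}.$$

The next site is the above image with linear $\chi$. So $\kappa=\lambda=\varphi=0$, and $f_+$ has no constant term. Thus $f=p_1ue^v$ and $g=p_1e^v$, which is $(L_3)$ up to $\iota$.

*Let $p=p_0+p_1e^{\gamma u}$ with $p_1\ne0$ and $r\in E_\gamma$.* Then $h^-\in E_\gamma$ as well, so $\varphi=\kappa=\lambda=0$. We may take $M=e^{\gamma u}V+d_1$, which gives

$$A=\gamma(UV-p_1),\qquad P=-e^{\gamma u}A/\gamma-d_1U+p_0.$$

Formula (19) at the next site gives $p_0=0$. So $W\in\Lambda_r\otimes\Lambda_h$ has no term $e^v$, and by $\tau$ it has no term $e^{\gamma u}$. Thus $W={\rm const}\cdot e^{\gamma u+v}$, which is $(L_3)$. ∎

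**End of the proof of Theorem 1.** Suppose (i) does not hold. By Propositions 4–6, every site carries a linear system or one of $(L_1)$–$(L_4)$. If one of the latter occurs, Proposition 7 below provides the first integrals.

Suppose now that all sites are flat, with constant $\varphi,\psi$ and affine $f,g$. If every link has $h,r\in E_0$, then $b,c,A$ are constants and $F,G,P,Q$ are affine. This is case (ii).

Otherwise, up to $\tau$, some link has $h\notin E_0$. Then (11) and (13) give $f=\varphi(\psi+\kappa)u+\rm const$, that is,

$$(D_x-\varphi)(D_y+\psi+\kappa)u={\rm const}.$$

So $e^{(\psi+\kappa)y}(u_{xx}-\varphi u_x)$ and $e^{-\varphi x}(u_{yy}+(\psi+\kappa)u_y)$ are first integrals, and (iii) holds.

The pairs in (i) are consistent: the autonomous ones by [1], and $(X_2,Y_2^*)$ by case 3.1 above. The last assertion of the theorem is proved in Section 4.2. ∎

## 4 Associated equations

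### 4.1 First integrals

**Proposition 7.** *For the systems of List 7.2, the following functions satisfy $D_yI=0$ and $D_xJ=0$.*

$$\begin{aligned}
(L_1):\quad&I=\frac{u_x(v_x+\mu\rho')}a-\frac{\mu u_{xx}}{u_x-\mu},&&J=\frac{u_y(v_y+\nu\rho')}a-\frac{\nu u_{yy}}{u_y-\nu};\\
(L_2):\quad&I=u_xv_x-v_{xx}-e^u\chi v_x,&&J=u_yv_y+\frac{wv_{yy}}{v_y-w};\\
(L_3):\quad&I=u_xv_x-v_{xx},&&J=u_yv_y-v_{yy};\\
(L_4):\quad&I=u_x-\frac{u^2}2,&&J=\frac{u_{yyy}}{u_y}-\frac{3u_{yy}^2}{2u_y^2}.
\end{aligned}$$

*Proof.* For $(L_1)$ put $p=u_x-\mu$, $q=u_y-\nu$, $z=v_x+\mu\rho'$. Then

$$D_y\frac{pz}a=\frac{\mu\rho''pq}a,\qquad D_y\Big(\frac{p_x}p-\frac za\Big)=\frac{\rho''pq}a.$$

This gives $I$, and $J$ follows by symmetry.

For $(L_2)$, with $\varphi=e^u\chi$, we have

$$D_y(u_xv_x-v_{xx})=D_y(\varphi v_x),\qquad D_x(u_yv_y)=wD_y\varphi,\qquad D_x\log(v_y-w)=-\varphi.$$

For $(L_3)$, both $D_y(u_xv_x)$ and $D_yv_{xx}$ equal $D_x(e^u\chi)$. For $(L_4)$, use $D_x(u_{yy}/u_y)=u_y$. ∎

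Expressing the derivatives by (1), (2) turns $I$ and $J$ into local first integrals of the lattices. They are nonconstant by (3). Hyperbolic systems with integrals have a large literature, see [11, 12], and we claim no novelty for the systems $(L_1)$–$(L_4)$ themselves.

### 4.2 The non-autonomous pair

For $(X_2,Y_2^*)$ the system (8) is

$$\begin{aligned}u_{xy}&=\frac{(u_y-n-\beta)u_x}{u-v}+(u_y-1)(u-v),\\ v_{xy}&=-\frac{(v_y-n-\beta)v_x}{u-v}-v_y(u-v).\end{aligned}$$

The lattices define a Bäcklund transformation of this system which raises the parameter $n+\beta$ by one.

The metrics $h_n,r_n$ are determined up to one common factor, and they transform as tensors under (4). So the ratios of the curvatures of consecutive metrics are invariants. For an autonomous pair these ratios do not depend on $n$, by the uniqueness in Proposition 1. For $(X_2,Y_2^*)$ the curvature of $r_n$ is proportional to $1/(n+\beta)$, and the ratio is not constant. Hence no admissible substitution makes the pair autonomous.

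The linear dependence on $n$ is typical of master symmetries [13]; see also [14] for non-autonomous constraints built from negative flows. Unlike a master symmetry, $(Y_2^*)$ commutes with $(X_2)$. We have not found this pair in the literature.

## 5 Lattices of Liouville type

Every pair in case (iii) is obtained by starting from one site and attaching links of Section 3.1 according to Proposition 2. When all sites are curved, the result can be written in closed form.

**Proposition 8.** *Let a consistent pair have only curved sites and not belong to case (i). Then it is equivalent to*

$$\begin{aligned}u_x&=\mu_na_v-\frac{(\mu_n+\mu_{n+1})a}{v-u_1},& v_x&=-\mu_na_u-\frac{(\mu_{n-1}+\mu_n)a}{v_{-1}-u},\\ u_y&=\nu_na_v+\frac{(\nu_{n-1}+\nu_n)a}{u_{-1}-v},& v_y&=-\nu_na_u+\frac{(\nu_n+\nu_{n+1})a}{u-v_1},\end{aligned}\tag{21}$$

*with $\mu_n+\mu_{n+1}\neq0$, $\nu_n+\nu_{n+1}\ne0$, and one of the following:*

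- *$a=u+v$ or $a=uv+1$, and the sequences $\mu_n,\nu_n$ are otherwise arbitrary;*
- *$a=k(u)v+l(u)$ for even $n$ and $a=k(v)u+l(v)$ for odd $n$, where $\langle k,l\rangle=\langle1,z^2\rangle$, and $\mu_{2j-1}=\mu_{2j}$, $\nu_{2j}=\nu_{2j+1}$.*

*All these pairs are consistent.*

*Proof.* In cases 2, 3.2 and 3.3 of Proposition 5, a link not of type (S,S) leads to a flat site or to $(X_4,Y_4)$. So all links are of type (S,S), and the values of $F^*,G^*,P^*,Q^*$ were found there. The relations $G=F|_{u=V}$ and $P=Q|_{v=U}$ give $\alpha_n=-(\mu_n+\mu_{n+1})$ and $\beta_n=\nu_n+\nu_{n+1}$.

In case 2, the equalities $\mu=-\alpha^-/2$ and $\nu=\beta/2$ at the even sites give the stated restrictions. Conversely, both links at each site give (18), so Proposition 2 applies. ∎

After a scaling of $u_n,v_n$, the pair $(X_7,Y_7)$ and its $n$-dependent version in [1] are the case $a=u+v$, $\mu_n=\nu_n$. In the same way, $(X_8,Y_8)$ belongs to the family

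$$u_x=K_n(u_1-v),\quad v_x=K_{n-1}(u-v_{-1}),\qquad u_y=M_{n-1}(u_{-1}-v),\quad v_y=M_n(u-v_1)$$

with arbitrary nonconstant functions $K_n,M_n$. All its links give $\varphi=\psi=f=g=0$.

Sites of different kinds can also be mixed, and each of $(L_1)$–$(L_4)$ occurs. The pair (20) with $\zeta_{2j}=1$, $\zeta_{2j+1}=0$ is consistent, and its sites carry $(L_1)$ and $(L_3)$ alternately.

For the other two systems, take links (12) with $Q^0=p_0=\kappa=0$ and a common $\beta$. At both ends they have $\psi=-\beta R$ and $W=\beta\varphi/2$, so only $a$ and $\varphi$ have to match. Consider three consecutive links, with $\mu\ne0$:

| $a$ | $\varphi$ | $F$ | $A$ | $\varphi_+$ |
|---|---|---|---|---|
| $v+u^2$ | $2\mu R$ | $aU+\mu$ | $-U$ | $-2UV$ |
| $-u$ | $-2uv$ | $aU-2u^2v$ | $2V^2$ | $-U$ |
| $-2$ | $-u$ | $aU+v-u^2/2$ | $-1$ | $V$ |

The change $v\to1/v$ is made between the second and third rows. The first three sites carry $(L_1)$, $(L_2)$ and $(L_4)$. Up to a scaling, the fourth site is the image of the third under $\iota$ combined with $a\to-a$. The images of the first two links therefore lead back to $(L_1)$. Both ends are then continued by (21) with constant $\mu_n,\nu_n$.

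## 6 Concluding remarks

The proof shows why site-dependent parameters are so restricted. The Killing equations leave the curvatures of $h_n$ and $r_n$ free on each link, but the two links at a site must produce the same hyperbolic system. In case (i) this forces $\beta_n$ to be constant, with the single exception of $(X_2,Y_2^*)$, where the same condition allows an arithmetic progression. Arbitrary sequences survive only in the linear and Liouville classes.

We have not determined which pairs of case (iii) have higher symmetries. We have also not treated right-hand sides that depend explicitly on $x$ and $y$. That class includes lattices related to master symmetries [13, 15]. Equations (5) remain valid for it, but (6) and the matching conditions acquire additional terms.

## 7 Lists

### 7.1 Consistent pairs of case (i)

The numbering is that of [1]. The pairs 3, 4 and 6 are written in the variables $e^u,e^{-v}$ of that paper. In the first pair, $a(u,v)$ is a symmetric biquadratic polynomial.

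$$\begin{aligned}
(X_1)\quad&u_x=\frac a{v-u_1}-\frac{a_v}2,&&v_x=\frac a{v_{-1}-u}+\frac{a_u}2,\\
(Y_1)\quad&u_y=\frac a{u_{-1}-v}+\frac{a_v}2,&&v_y=\frac a{u-v_1}-\frac{a_u}2;\\[1ex]
(X_2)\quad&u_x=(u-u_1)(u-v),&&v_x=(v_{-1}-v)(u-v),\\
(Y_2)\quad&u_y=\frac{u-u_{-1}}{v-u_{-1}},&&v_y=\frac{v_1-v}{v_1-u},\\
(Y_2^*)\quad&u_y=(n+\beta-1)\frac{u-u_{-1}}{v-u_{-1}}+1,&&v_y=(n+\beta)\frac{v_1-v}{v_1-u};\\[1ex]
(X_3)\quad&u_x=(uv+1)(u+u_1),&&v_x=-(uv+1)(v+v_{-1}),\\
(Y_3)\quad&u_y=\frac{u+u_{-1}}{1-u_{-1}v},&&v_y=\frac{v+v_1}{uv_1-1};\\[1ex]
(X_4)\quad&u_x=(uv+1)u_1,&&v_x=-(uv+1)v_{-1},\\
(Y_4)\quad&u_y=(uv+1)u_{-1},&&v_y=-(uv+1)v_1;\\[1ex]
(X_5)\quad&u_x=e^{u_1-v}+e^{u-v},&&v_x=e^{u-v_{-1}}+e^{u-v},\\
(Y_5)\quad&u_y=e^{v-u_{-1}}+e^{v-u},&&v_y=e^{v_1-u}+e^{v-u};\\[1ex]
(X_6)\quad&u_x=u_1+u^2v,&&v_x=-v_{-1}-uv^2,\\
(Y_6)\quad&u_y=\frac{u_{-1}}{u_{-1}v-1},&&v_y=-\frac{v_1}{uv_1-1}.
\end{aligned}$$

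### 7.2 Hyperbolic systems of case (iii)

$$\begin{aligned}
(L_1)\quad&u_{xy}=\frac{\rho'(u_x-\mu)(u_y-\nu)}a,&&v_{xy}=\frac{(v_x+\mu\rho')(v_y+\nu\rho')}a-\mu\nu\rho'';\\
(L_2)\quad&u_{xy}=e^u(\chi u_y+w\chi'),&&v_{xy}=e^u\chi\,(w-v_y);\\
(L_3)\quad&u_{xy}=e^u\chi',&&v_{xy}=e^u\chi;\\
(L_4)\quad&u_{xy}=uu_y,&&v_{xy}=1-uv_y.
\end{aligned}$$

Here $a=v+\rho(u)$, where $\rho$ is a nonconstant solution of $\rho'''=\delta^2\rho'$. The function $\chi(v)$ is a nonzero multiple of $1$, $v$ or an exponential of $v$. The parameters $\mu,\nu,w,\delta$ are constants.
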